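\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\def\O{\Omega}
\def\p{\partial}
\def\l{\lambda}
\def\e{\varepsilon}

\begin{document}

\title{The critical dimension for extremal solutions in an incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal solution $u^*$ of $-\Delta u+c(x)\cdot\nabla u=\lambda f(u)$, where $c$ is a divergence free field of arbitrary strength and $f$ is convex, either superlinear or singular. We prove that $u^*$ is regular, with a bound independent of the flow, for every superlinear $f$ if $n\le4$, for every singular $f$ with $\sqrt{f'}$ nonintegrable if $n=3$, and for every $f$ if $n=2$. Under a Robin condition this covers all flows tangent to the boundary. Under the Dirichlet condition the flow has to be controlled near the boundary, and only there. These dimensions are optimal. In particular, incompressible flows of size $1/|x|$ can make $u^*$ singular in dimension five for $f(u)=e^u$, and in dimension four for $f(u)=(1-u)^{-2}$.
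\end{abstract}

\maketitle

\section{Introduction}
Let $\O$ be a smooth bounded domain of $\R^n$, $n\ge2$. This paper deals with the equation
\begin{equation}\tag{$P_\lambda$}
\LL u:=-\Delta u+c(x)\cdot\nabla u=\l f(u),\quad u>0\quad\mbox{in }\O,
\end{equation}
where $\l>0$ and $\dv c=0$. The nonlinearity is defined on $[0,a)$ with $0<a\le\infty$, and we assume throughout that
$$\mbox{$f$ is $C^2$, positive, nondecreasing, convex, and }\lim_{t\to a^-}\frac{f(t)}t=\infty.\leqno{(H)}$$
The case $a=\infty$ contains the combustion nonlinearity $e^u$. The case $a<\infty$ is that of {\it singular nonlinearities}, such as the MEMS nonlinearity $(1-u)^{-2}$.

Write $d(x)={\rm dist}(x,\p\O)$ and let $\nu$ be the outer normal. We work in two settings. Each consists of a boundary condition and a class $\CC$ of divergence free fields in $C^\infty(\overline\O,\R^n)$.
\begin{itemize}
\item[(D)] $u=0$ on $\p\O$, and $\CC$ consists of the fields with $|c|\le K$ in $\{d<\delta\}$, for given $K\ge0$ and $\delta>0$. No bound is required in $\{d\ge\delta\}$.
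\item[(R)] $\p_\nu u+\beta u=0$ on $\p\O$ for a given $\beta>0$ (Newton's law of cooling), and $\CC$ consists of {\it all} the fields with $c\cdot\nu=0$ on $\p\O$.
\end{itemize}

\begin{definition}
A solution of $(P_\l)$ is regular if $\sup_\O u<a$. A regular solution is stable if $L:=\LL-\l f'(u)$, with the given boundary condition, has a nonnegative principal eigenvalue. A constant is uniform if it depends only on $\O$, $f$, and on $(K,\delta)$ or $\beta$.
\end{definition}

The following facts are classical, see \cite{bknr,lyz}. They rest on the maximum principle and hold in both settings. For each $c\in\CC$ there is $\l^*\in(0,\infty)$ such that $(P_\l)$ has a minimal regular solution $u_\l$ for $\l<\l^*$, and no regular solution for $\l>\l^*$. The solutions $u_\l$ are stable and increase with $\l$. Their limit $u^*$ as $\l\to\l^*$ is the {\it extremal solution}. If $u^*$ is regular, its principal eigenvalue is zero, by the implicit function theorem.

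\medskip
The main problem on this subject is to decide when $u^*$ is regular, and when it has finite energy \cite{bv}. Suppose first that $c\equiv0$ and $a=\infty$. Nedev \cite{n} proved regularity for $n\le3$ and $u^*\in H^1$ for $n\le5$, and Villegas \cite{v} gained one dimension in both statements. Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs} reached the optimal range $n\le9$ and showed that $u^*\in H^1$ in every dimension. For $c\equiv0$ and singular $f$, Figalli and Franceschini \cite{ff} proved interior regularity in the plane. Bruera and Cabr\'e \cite{bc} treated nonintegrable $f$ for $n\le6$ under a Crandall--Rabinowitz condition, which is not needed in the radial case \cite{pv}.

For a fixed smooth field $c$, Cowan and Ghoussoub \cite{cg} proved regularity for $f(u)=(1-u)^{-2}$ and $n\le7$. Luo, Ye and Zhou \cite{lyz} asked whether $u^*$ is regular in low dimensions for general $f$, $c$ and $\O$. Among other results, they proved this for nonlinearities modelled on $(1-u)^{-p}$ when
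\begin{equation}\label{np}
n<n_p:=2+\frac{4p}{p+1}+4\sqrt{\frac p{p+1}}.
\end{equation}
Erneta \cite{e1,e2} extended the theorem of \cite{cfrs} to operators with a bounded drift. In these works the advection is a lower order term. The critical dimensions are those of the Laplacian, and the estimates degenerate when $c$ becomes large.

\medskip
Strong flows are, however, the main object of the explosion problem studied by Berestycki, Kiselev, Novikov and Ryzhik \cite{bknr}. They discovered that $\l^*$ has a positive lower bound which is the same for all incompressible flows. This leads to the following question. {\it In which dimensions is $u^*$ regular with a bound that does not depend on the flow?} We answer it here, and the critical dimensions turn out to be different from the classical ones.

\begin{theorem}\label{main}
In either setting, let $2\le n\le4$ and assume that
\begin{equation}\label{cond}
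\int_0^a f'(t)^{\frac{4-n}2}\,dt=\infty .
\end{equation}
Then there is a uniform constant $M<a$ such that $u^*\le M$ in $\O$ for every $c\in\CC$.
\end{theorem}

Condition \eqref{cond} always holds if $n=2$, and it always holds if $a=\infty$. For $n=4$ it means that $a=\infty$. For $n=3$ and $a<\infty$ it holds whenever $\int_0^af=\infty$. Indeed, if $\sqrt{f'}$ is integrable, then $(a-t)\sqrt{f'(t)}$ is bounded, so $(a-t)f'(t)$ and $f$ are integrable. In particular, both the Gelfand and the MEMS problems are covered in the physical dimensions.

In higher dimensions we have the following estimates.

\begin{theorem}\label{higher}
Let $n\ge3$, with $n\le9$ in the setting {\rm(D)}. Then $\|f(u^*)\|_{n/(n-2)}\le C$ for every $c\in\CC$, with $C$ uniform. If $n\le6$, then also $\|u^*\|_{H^1}\le C$.
\end{theorem}

Theorem \ref{main} extends to flows which merely have finite energy. By an {\it energy solution} we mean a weak solution in $H^1(\O)$, or in $H^1_0(\O)$ in the setting (D), with $0\le u<a$ a.e.\ and $f(u)\in L^1(\O)$. The test functions are taken of class $C^1(\overline\O)$.

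\begin{theorem}\label{rough}
Under the assumptions of Theorem \ref{main}, let $c$ belong to the closure of $\CC$ in $L^2(\O)$. Then there is a largest $\l$ for which $(P_\l)$ has an energy solution, and for this $\l$ there is an energy solution with $u\le M$.
\end{theorem}

In the setting (R), this applies to all divergence free $L^2$ fields with zero normal trace. In the setting (D), it applies to all those with compact support in $\{d>\delta\}$.

\medskip
Our second main result shows that the dimensions above cannot be improved. Consider the model nonlinearities and the associated numbers $\kappa$:
\begin{equation}\label{model}
\begin{array}{c|ccc}
f(t)&(1-t)^{-p},\ p>0&\quad e^t\quad&(1+t)^p,\ p>1\\[1mm]
\kappa&p/(p+1)&1&p/(p-1).
\end{array}
\end{equation}

\begin{theorem}\label{example}
Let $f$ be as in \eqref{model}, $n>2+2\kappa$ and $\O=B_1$. Impose either the Dirichlet condition, or the Robin condition with $\beta$ large enough. Then there exist
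\begin{itemize}
\item a divergence free field $c$ with compact support in $B_1$, smooth away from the origin, with $|c(x)|\le C/|x|$;
\item a number $\bar\l>0$ and a solution $u\in C^\infty(\overline B_1\setminus\{0\})$ of $(P_{\bar\l})$ such that $C^{-1}\le|x|^{2\kappa}f(u(x))\le C$,
\end{itemize}
with the following properties.
\begin{itemize}
\item[(i)] $u$ is the extremal solution: $(P_\l)$ has a regular solution in $C^2(\overline B_1\setminus\{0\})$ if and only if $\l<\bar\l$, and such solutions can be chosen to converge to $u$ as $\l\to\bar\l$.
\item[(ii)] There are smooth divergence free fields $c_k$, supported in a fixed compact subset of $B_1$ and with $|c_k(x)|\le C/|x|$, whose extremal solutions satisfy $\liminf_{k\to\infty}u_k^*\ge u$ in $B_1\setminus\{0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorems above identify the following thresholds for estimates that hold in all the settings {\rm(D)} and {\rm(R)}.
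\begin{itemize}
\item For $e^u$, and for the whole class of superlinear nonlinearities, uniform regularity holds exactly for $n\le4$, instead of $n\le9$.
\item For $(1-u)^{-p}$ it holds exactly for $n\le2+\frac{2p}{p+1}$, instead of \eqref{np}. For the MEMS problem this is $n\le3$, instead of $n\le7$.
\item The uniform $H^1$ bound holds for all $f$ exactly when $n\le6$. For $n\ge7$, take $f(t)=(1+t)^{\frac{n+2}{n-2}}$ in Theorem \ref{example}. Then $u\notin L^{\frac{2n}{n-2}}$, so this extremal solution has infinite energy.
\item The exponent $\frac n{n-2}$ in Theorem \ref{higher} is optimal, as one sees by letting $2\kappa$ increase to $n-2$.
\end{itemize}
The necessity of \eqref{cond} is proved for the nonlinearities \eqref{model}. We do not claim it for every individual $f$.
\end{remark}

Finally, some control of the flow near $\p\O$ is unavoidable in the Dirichlet problem.

\begin{proposition}\label{collar}
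Under the Dirichlet condition, for any $n\ge2$, $\O$ and $f$, the supremum of $\|u^*\|_\infty$ over all divergence free $c\in C_c^\infty(\O,\R^n)$ equals $a$.
\end{proposition}

The usual way to exploit stability with a drift is a Hardy type inequality \cite{cg,lyz}. Its error term is of order $|c|^2$, so it cannot be used here. We test the equation of $f(u)$ with the adjoint eigenfunction instead, and control that eigenfunction by a global Harnack inequality which is independent of the flow. This bounds $\int f(u)f'(u)$, a quantity used in \cite{yz,lyz} for self-adjoint problems, in the spirit of \cite{n}. We then convert this bound into an endpoint estimate, by a differential inequality for the decreasing rearrangement of $u$.

In the examples, the fluid heats up as it moves towards the origin, and it leaves through a well mixed zone around the equator. Perturbations are amplified on the way in, but very little of them returns upstream. This is why stability survives far below the Hardy threshold.

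\medskip
Section 2 contains the linear estimates and the bound for $\int f(u)f'(u)$. Theorems \ref{main} to \ref{rough} and Proposition \ref{collar} are proved in section 3, and Theorem \ref{example} in section 4. We write $\|\cdot\|_q$ for the norm of $L^q(\O)$. Up to the end of the proof of Theorem \ref{rough}, $C$ stands for positive uniform constants.

\section{Preliminaries}
The adjoint of $\LL$ is $\LL^*=-\Delta-c\cdot\nabla$, with the same boundary condition. Since $\CC=-\CC$, every lemma on $\LL$ also applies to $\LL^*$. Incompressibility enters mainly through the identity
\begin{equation}\label{null}
\int_\O\Theta(v)\,c\cdot\nabla v=0,
\end{equation}
valid for continuous $\Theta$ and $v\in C^1(\overline\O)$, with $v=0$ on $\p\O$ in the setting (D). In that setting we may decrease $\delta$, so we assume that $d$ is smooth in $\{d\le2\delta\}$.

\begin{lemma}[\cite{bknr}]\label{lq}
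Let $\LL v=g$, where $v$ satisfies the boundary condition. Then $\|v\|_\infty\le C\|g\|_n$.
\end{lemma}
Indeed, test the equation with $z=(\pm v-k)^+$, $k\ge0$. By \eqref{null} we get $\|z\|_{H^1}^2\le C\int|g|z$ in both settings, and Stampacchia's iteration applies.

\medskip
In what follows, $\xi$ denotes the solution of $\LL^*\xi=1$ with the given boundary condition. Thus $0\le\xi\le C$. The next two lemmas are global forms of the weak Harnack inequality. They use Moser's logarithmic estimate, with no cut-off in the region where the flow is uncontrolled.

\begin{lemma}\label{harnackR}
In the setting {\rm(R)}, let $\psi\in C^2(\overline\O)$ be positive, with $\LL\psi\ge0$ in $\O$ and $\p_\nu\psi+\beta\psi=0$ on $\p\O$. Then
$$\int_{\p\O}\psi\le C\min_{\overline\O}\psi .$$
In particular, $\xi\ge1/C$.
\end{lemma}
\noindent{\bf Proof.} Normalize $\psi$ so that $0$ is a median of $w=\log\psi$. We have $\LL w\ge|\nabla w|^2$ and $\p_\nu w=-\beta$. By \eqref{null}, every locally Lipschitz $\Theta\ge0$ satisfies
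\begin{equation}\label{log}
\int_\O\big(\Theta(w)-\Theta'(w)\big)|\nabla w|^2\le\beta\int_{\p\O}\Theta(w).
\end{equation}

For $k\ge0$ take $\Theta(w)=z:=(-w-k)^+$, and put $A_k=\{w<-k\}$. As $z$ vanishes on half of $\O$, the trace and Poincar\'e inequalities in $W^{1,1}$ give
$$\|\nabla z\|_2^2\le\beta\int_{\p\O}z\le C\|\nabla z\|_1\le C|A_k|^{1/2}\|\nabla z\|_2 .$$
So $\|\nabla z\|_1\le C|A_k|$. By the Sobolev inequality, $y(k):=\|z\|_1$ satisfies
$$y(k)\le C|A_k|^{1+1/n}=C(-y'(k))^{1+1/n}\quad\mbox{a.e.}$$
Since $y(0)\le C$, the function $y$ vanishes at some $k\le C$. Hence $\min\psi\ge1/C$.

The choice $\Theta=1$ gives $\|w\|_{H^1}\le C$, so $\{w>k\}\cap\p\O$ has measure at most $Ck^{-2}$. Fix $\theta\in(0,1)$ such that traces of $H^1$ functions lie in $L^{2/\theta}(\p\O)$. The choice $\Theta(w)=e^{\theta w}$ gives $\|\nabla\psi^{\theta/2}\|_2^2\le C\int_{\p\O}\psi^\theta$. Therefore
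$$\Big(\int_{\p\O}\psi\Big)^\theta\le C\int_{\p\O}\psi^\theta\le Ce^{\theta k}+Ck^{-2(1-\theta)}\Big(\int_{\p\O}\psi\Big)^\theta .$$
Taking $k$ large, we obtain $\int_{\p\O}\psi\le C$. The last assertion follows from $\beta\int_{\p\O}\xi=|\O|$.\hfill$\Box$

\begin{lemma}\label{harnackD}
In the setting {\rm(D)}, we have $d/C\le\xi\le Cd$. If $\psi\in C^2(\overline\O)$ vanishes on $\p\O$ and $\LL\psi\ge0$, then
$$\psi(x)\ge C^{-1}\|\psi\|_1\,d(x)\quad\mbox{in }\O .$$
\end{lemma}
\noindent{\bf Proof.} Fix $\Lambda>K+\sup_{\{d\le\delta\}}|\Delta d|$. In $\{d<\delta\}$, the function $1-e^{-\Lambda d}$ is a strict supersolution and $e^{\Lambda d}-1$ is a subsolution, both for $\LL$ and for $\LL^*$. The first barrier and Lemma \ref{lq} give $\xi\le Cd$.

Let $\zeta$ be smooth and positive in $\O$, equal to $e^{\Lambda d}-1$ for $d\le\delta/3$ and constant for $d\ge\delta/2$. With $\Sigma=\{\delta/3\le d\le\delta/2\}$, we have
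\begin{equation}\label{shell}
\int_\O\psi=\int_\O\xi\,\LL\psi\le C\int_\O\zeta\,\LL\psi=C\int_\O\psi\,\LL^*\zeta\le C\int_\Sigma\psi .
\end{equation}

We may assume $\psi>0$ in $\O$. The drift is bounded near $\Sigma$. So the usual weak Harnack inequality \cite[Theorem 8.18]{gt} gives $\int_{\Sigma'}\psi\le C\min_{\Sigma'}\psi$ for each component $\Sigma'$ of $\Sigma$.

To compare different components, put $w=\log\psi$, $D=\{d>\delta/5\}$ and $\eta=\min\{(d-\delta/5)^+,\delta/5\}$. Let $\bar w$ be the mean of $w$ on $D$. Testing $\LL w\ge|\nabla w|^2$ with $\eta^2$ gives
$$\int_\O\eta^2|\nabla w|^2\le2\int_\O\eta\nabla\eta\cdot\nabla w-\int_\O(w-\bar w)\,c\cdot\nabla(\eta^2).$$
Here $|c|\le K$ on the support of $\nabla\eta$. Moreover, the weighted Poincar\'e inequality $\|w-\bar w\|_{L^2(D)}\le C\|\eta\nabla w\|_2$ holds \cite{bs}. Hence $\|w-\bar w\|_{L^2(D)}\le C$, and $|w-\bar w|\le C$ on half of each $\Sigma'$. It follows that $\int_{\Sigma'}\psi$ and $\min_{\Sigma'}\psi$ are both comparable to $e^{\bar w}$. Thus $\int_\Sigma\psi\le C\min_\Sigma\psi$.

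The minimum principle in $\{d>\delta/2\}$ and the second barrier in $\{d<\delta/3\}$ give $\psi\ge C^{-1}d\min_\Sigma\psi$. By \eqref{shell},
$$\psi\ge C^{-1}d\int_\O\zeta\,\LL\psi\ge C^{-1}d\,\|\psi\|_1.$$
The first of these inequalities, applied to $\LL^*$ and $\xi$, yields $\xi\ge d/C$.\hfill$\Box$

\medskip
In the setting (D) we also use the following boundary estimate of Erneta \cite{e2}, which extends that of \cite{cfrs}. {\it Let $n\le9$ and let $h\in C^1(\R)$ be nonnegative, nondecreasing and convex. Let $u\ge0$ be a stable $C^3$ solution of $-a_{ij}\p_{ij}u-b_i\p_iu=h(u)$ in the closed half ball $\overline{B_1^+}$, with smooth coefficients, vanishing on the flat part of the boundary. Then $\|u\|_{C^\alpha(B_{1/2}^+)}\le C\|u\|_{L^1(B_1^+)}$, where $\alpha>0$ and $C$ depend only on $n$, the ellipticity constants, $\|\nabla a_{ij}\|_\infty$ and $\|b_i\|_\infty$.}

We apply it after flattening $\p\O$ inside $\{d<\delta\}$ and redefining $f$ outside the range of $u_\l$. This gives uniform $\alpha,\delta'>0$ such that, for $n\le9$,
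\begin{equation}\label{erneta}
u_\l\le C\|u_\l\|_1\,d^\alpha\quad\mbox{in }\{d<\delta'\}.
\end{equation}

Fix $t_1\in(0,a)$. By Lemma \ref{lq}, a small uniform multiple of the solution of $\LL v=1$ is below $t_1$, and it is a supersolution of $(P_\l)$ for small $\l$. So $\l^*>\l_0$ for some uniform $\l_0>0$, as in \cite{bknr}.

\begin{proposition}\label{key}
In the setting {\rm(R)}, and in the setting {\rm(D)} with $n\le9$, we have $\l^*\le C$ and
\begin{equation}\label{ff}
\int_\O f(u_\l)+\int_\O f(u_\l)f'(u_\l)\le C,\qquad\forall\;c\in\CC,\quad\forall\;\l\in(0,\l^*).
\end{equation}
\end{proposition}
\noindent{\bf Proof.} By monotonicity we may assume $\l\ge\l_0$. We write $u=u_\l$, and $f,f',f''$ are evaluated at $u$ unless an argument is shown. We have
\begin{equation}\label{basic}
\LL\big(f(u)\big)=\l ff'-f''|\nabla u|^2,\qquad\l\int_\O f\xi=\int_\O u .
\end{equation}
Let $\psi>0$ be the principal eigenfunction of the adjoint of $L$. Thus $\LL^*\psi=(\l f'+\mu)\psi$ with $\mu\ge0$, and in particular $\LL^*\psi\ge0$.

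\medskip\noindent
{\sl Case 1}: the setting (R). Since $\xi\ge1/C$, the second identity in \eqref{basic} and $(H)$ give $\l\int_\O f\le C$. Hence $\l\le C$ and $\int_\O f\le C$.

On $\p\O$ we have $(\p_\nu+\beta)f(u)=\beta(f-uf')$. Multiplying the first identity in \eqref{basic} by $\psi$, we find
$$\int_\O\psi f''|\nabla u|^2+\beta\int_{\p\O}\psi\,(uf'-f)=-\mu\int_\O\psi f\le0 .$$
By convexity, $q:=uf'-f+f(0)\ge0$. Lemma \ref{harnackR} then yields
$$\int_\O f''|\nabla u|^2+\beta\int_{\p\O}q\le\frac{\beta f(0)}{\min\psi}\int_{\p\O}\psi\le C .$$
Now multiply the same identity by $\xi$:
$$\l\int_\O\xi ff'=\int_\O\xi f''|\nabla u|^2+\int_\O f+\beta\int_{\p\O}\xi\,(uf'-f)\le C .$$
This proves \eqref{ff}.

\medskip\noindent
{\sl Case 2}: the setting (D). By Lemma \ref{harnackD}, $u\ge t:=\|u\|_1/C$ in $\{d>\delta\}$. The second identity in \eqref{basic} gives $\l f(t)\le Ct$. By $(H)$, we obtain $\|u\|_1\le C$ and $\l\le C$.

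By \eqref{erneta}, there is a uniform $\delta_1>0$ such that $u\le t_1$ in $\{d<\delta_1\}$. As $\xi\ge d/C$, it follows from \eqref{basic} that $\int_\O f\le C$.

The functions $u$ and $f(u)-f(0)$ are nonnegative and vanish on $\p\O$. So the integrals of $\psi Lu$ and $\psi L(f(u)-f(0))$ are nonnegative, that is,
$$\int_\O\psi\,(uf'-f)\le0,\qquad\int_\O\psi f''|\nabla u|^2\le\l f(0)\int_\O\psi f' .$$
Convexity gives $t_1f'\le uf'-f+f(t_1)$. Hence $\int_\O\psi f''|\nabla u|^2\le C\|\psi\|_1$, and Lemma \ref{harnackD} yields $\int_\O d\,f''|\nabla u|^2\le C$. Finally,
$$\l\int_\O\xi ff'=\int_\O\xi f''|\nabla u|^2+\int_\O\big(f-f(0)\big)\le C .$$
Since $ff'$ is bounded in $\{d<\delta_1\}$, this proves \eqref{ff}.\hfill$\Box$

\section{Regularity of $u^*$ for general flows}
Let $u=u_\l$, let $u^\#$ be its decreasing rearrangement on $(0,|\O|)$, and put
$$s_0=\frac{|\O|}2,\qquad g(s)=f(u^\#(s)),\qquad I(s)=\int_0^sg .$$
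We claim that $u^\#$ is locally Lipschitz on $(0,s_0]$ and that
\begin{equation}\label{talenti}
0\le-(u^\#)'(s)\le Cs^{\frac2n-2}I(s)\quad\mbox{for a.e. }s\in(0,s_0).
\end{equation}
This is Talenti's argument \cite{t}, in which the flow plays no role. Test $(P_\l)$ with $\min\{(u-t)^+,\e\}$ and let $\e\to0$. The drift disappears by \eqref{null}, and the Robin term has a favourable sign. With $V(t)=|\{u>t\}|$, we get
$$-\frac d{dt}\int_{\{u>t\}}|\nabla u|^2\le\l I(V(t))\quad\mbox{for a.e. }t>0 .$$
The coarea formula, the Cauchy--Schwarz inequality and the relative isoperimetric inequality in $\O$ then give $V^{2-2/n}\le C(-V')I(V)$ a.e.\ where $V\le s_0$. Divide by $V^{2-2/n}$ and integrate over $u^\#(s_2)<t<u^\#(s_1)$. This yields
$$u^\#(s_1)-u^\#(s_2)\le C\int_{s_1}^{s_2}s^{\frac2n-2}I(s)\,ds,\qquad0<s_1<s_2\le s_0,$$
which proves the claim.

Linear theory applied to \eqref{basic} and \eqref{ff} would only bound $f(u)$ in weak $L^{n/(n-2)}$. This misses the borderline cases of Theorems \ref{main} and \ref{higher}. The next lemma gives the endpoint Lorentz norm. For $n=2$, its proof is akin to the isoperimetric argument for the Liouville equation in \cite{cl}.

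\begin{lemma}\label{lorentz}
Under the assumptions of Proposition \ref{key}, we have $\|f(u)\|_\infty\le C$ if $n=2$. If $n\ge3$, then
\begin{equation}\label{N}
N:=\int_0^{s_0}g(s)s^{-\frac2n}ds\le C,\qquad\int_0^{s_0}I(s)s^{-1-\frac2n}ds\le C .
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Consider
$$Z(s)=\frac{g(s)^2s^{2-\frac2n}}{I(s)} .$$
As $g$ is nonincreasing, $sg\le I$. By \eqref{talenti},
$$Z'=\frac{2gg's^{2-\frac2n}}I+\Big(2-\frac2n-\frac{sg}I\Big)\frac Zs\ \ge\ -Cf(u^\#)f'(u^\#)+\Big(1-\frac2n\Big)\frac Zs .$$
Moreover $Z(s_0)\le s_0^{-2/n}I(s_0)\le C$. Integrating and using \eqref{ff}, we get
$$Z(0^+)+\Big(1-\frac2n\Big)\int_0^{s_0}\frac Zs\,ds\le C .$$
If $n=2$, then $Z(0^+)=\|f(u)\|_\infty$, and we are done. If $n\ge3$, then $N$ is finite because $g$ is bounded. By Fubini's theorem, the second integral in \eqref{N} is at most $nN/2$. The Cauchy--Schwarz inequality gives
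$$N^2\le\int_0^{s_0}\frac Zs\,ds\int_0^{s_0}Is^{-1-\frac2n}ds\le CN,$$
and \eqref{N} follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
For $n=2$ the result is contained in Lemma \ref{lorentz}. In general, $s_0g(s_0)\le\|f(u)\|_1\le C$, so $u^\#(s_0)\le t_2$ for some uniform $t_2<a$.

If $n=4$, then \eqref{talenti} and \eqref{N} give
$$\max u-t_2\le C\int_0^{s_0}Is^{-3/2}ds\le C .$$
If $n=3$, we use $g'=f'(u^\#)(u^\#)'$ to write
$$\int_{u^\#(s_0)}^{\max u}\sqrt{f'(t)}\,dt\le\Big(\int_0^{s_0}|g'|s^{1/3}ds\Big)^{1/2}\Big(\int_0^{s_0}|(u^\#)'|s^{-1/3}ds\Big)^{1/2}.$$
After an integration by parts, the first integral on the right is at most $N/3$. The second is at most $C\int_0^{s_0}Is^{-5/3}ds\le C$.

In both cases \eqref{cond} gives $\max u_\l\le M<a$ with $M$ uniform. It remains to let $\l\to\l^*$.\hfill$\Box$

\subsection{Proof of Theorem \ref{higher}}
Since $g$ is nonincreasing, $g(s)s^{1-2/n}\le N$ on $(0,s_0)$. Hence
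$$\int_\O f(u)^{\frac n{n-2}}\le2\int_0^{s_0}g^{\frac n{n-2}}\le2N^{\frac2{n-2}}\int_0^{s_0}gs^{-\frac2n}ds\le C .$$
Testing $(P_\l)$ with $u$ and using \eqref{null}, we get $\|u\|_{H^1}\le C\|f(u)\|_{2n/(n+2)}$. This is bounded for $n\le6$, because then $\frac{2n}{n+2}\le\frac n{n-2}$. Both estimates pass to the limit $\l\to\l^*$.\hfill$\Box$

\subsection{Proof of Theorem \ref{rough}}
Let $c_k\in\CC$ converge to $c$ in $L^2$, and denote by $\l_k$ and $u_k$ their extremal parameters and solutions. We know that $u_k\le M$, that $\l_0\le\l_k\le C$, and that $u_k$ is bounded in $H^1$. Along a subsequence, $\l_k\to\bar\l$ and $u_k$ converges weakly to an energy solution $u\le M$ of $(P_{\bar\l})$ for the flow $c$.

Let now $v$ be an energy solution for the flow $c$ and some $\l$. We must show that $\l\le\bar\l$. As $u_k$ is regular, there is $\psi_k>0$ with $\LL_k^*\psi_k=\l_kf'(u_k)\psi_k$ and $\|\psi_k\|_1=1$. Lemma \ref{lq} and interpolation give $\|\psi_k\|_\infty\le C$. Testing the equation of $u_k$ with $\psi_k$ gives $\int_\O(f(u_k)-u_kf'(u_k))\psi_k=0$. Testing that of $v$, we obtain
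\begin{align*}
\l\int_\O f(v)\psi_k&=\l_k\int_\O f'(u_k)v\psi_k+\int_\O\psi_k(c-c_k)\cdot\nabla v\\
&=\l_k\int_\O\big[f(u_k)+f'(u_k)(v-u_k)\big]\psi_k+o(1)\\
&\le\l_k\int_\O f(v)\psi_k+o(1).
\end{align*}
Since $\int_\O f(v)\psi_k\ge f(0)>0$, we conclude that $\l\le\bar\l$.\hfill$\Box$

\subsection{Proof of Proposition \ref{collar}}
Suppose that $u^*\le M<a$ for all these flows. Fix $A\ge1$ and take $\zeta_k\in C_c^\infty(\O)$ equal to $1$ in $\{d>1/k\}$. The field
$$c_k=A\big(\p_2(x_2\zeta_k),-\p_1(x_2\zeta_k),0,\dots,0\big)$$
is divergence free and equals $Ae_1$ in $\{d>1/k\}$. Testing the equation with a fixed nonnegative function in $C_c^\infty(\O)$, we get $\l^*(c_k)\le C_1A$ for large $k$, with $C_1$ independent of $A$.

The linearized operators at the extremal solutions have positive null functions $\varphi_k$, which we normalize in $L^2$. By \eqref{null} they are bounded in $H_0^1$. A limit $\varphi\ge0$ is nonzero and satisfies $-\Delta\varphi+A\p_1\varphi\le C_1f'(M)A\varphi$. Testing with $e^{-Ax_1}\varphi$ gives $A^2/4\le C_1f'(M)A$, which is false for large $A$.\hfill$\Box$

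\section{Singular extremal solutions in the ball}
Let $f$ be as in \eqref{model} and put $F(t)=\int_t^ad\tau/f(\tau)$. Then $f'F=\kappa$, so $f$ is a constant multiple of $F^{-\kappa}$. We set $m=n-2$. By the assumption on $n$, we can fix $\gamma$ with
\begin{equation}\label{gamma}
2\kappa<\gamma<m .
\end{equation}
We write $x=r\omega$ with $\omega\in S=S^{n-1}$. For functions and tangent fields on $S$, the symbols $\nabla$, $\dv$ and $\Delta$ refer to the sphere.

\subsection{Stable homogeneous solutions}
We prescribe the level sets of the solution and then solve for the flow. Given $w\in C^\infty(S)$, let $\l>0$ be the number for which
$$R_w:=me^{-mw}\Big[\frac\l2e^{-2w}-(n-2\kappa)\big(1+|\nabla w|^2\big)\Big]$$
has mean zero on $S$. Solve $\Delta W=R_w$ on $S$, and define
\begin{equation}\label{flow}
b=e^{mw}\nabla\big(W+e^{-mw}\big),\qquad c=\frac1r\Big(b-\frac{\dv b}m\,\omega\Big).
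\end{equation}
The field $c$ is divergence free and homogeneous of degree $-1$. Define also
$$s=\log r+w(\omega),\qquad u=U(s),\qquad F(U(s))=e^{2s},$$
in the region where $e^{2s}\le F(0)$.

\begin{lemma}\label{hom}
Away from the origin, $\LL u=\l f(u)$. Moreover, for $\chi\in C^2(S)$ we have $L(e^{-\gamma s}\chi)=r^{-2}e^{-\gamma s}\,T_w\chi$, where
\begin{align*}
T_w\chi={}&-\Delta\chi+(b+2\gamma\nabla w)\cdot\nabla\chi\\
&+\Big[\frac\l2(\gamma-2\kappa)e^{-2w}-\gamma(\gamma+2-2\kappa)\big(1+|\nabla w|^2\big)\Big]\chi .
\end{align*}
\end{lemma}
\noindent{\bf Proof.} By \eqref{flow}, $\dv(e^{-mw}b)=R_w+e^{-mw}(m^2|\nabla w|^2-m\Delta w)$. Hence
$$r^2\LL s=-m-\Delta w-\frac{e^{mw}}m\dv(e^{-mw}b)=(2-2\kappa)\big(1+|\nabla w|^2\big)-\frac\l2e^{-2w}.$$
Since $r^2|\nabla s|^2=1+|\nabla w|^2$, this reads
\begin{equation}\label{Ls}
\LL s=(2-2\kappa)|\nabla s|^2-\frac\l2e^{-2s}.
\end{equation}
We have $U'=-2e^{2s}f(U)$ and $U''=(2-2\kappa)U'$. So $\LL u=U'\LL s-U''|\nabla s|^2=\l f(u)$.

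The second assertion follows from the product rule, together with \eqref{Ls} and the identities $f'(u)=\kappa e^{-2s}$ and $\LL e^{-\gamma s}=-e^{-\gamma s}(\gamma\LL s+\gamma^2|\nabla s|^2)$.\hfill$\Box$

\medskip
We now take $w$ small and rapidly oscillating near the equator. The corresponding shear enhances the radial transport of heat there, as in Taylor dispersion \cite{ta}.

\begin{lemma}\label{osc}
There are $C_1>0$ and, for all small $\e>0$, functions $w_\e,\chi_\e\in C^\infty(S)$ such that
$$|w_\e|\le C_1\e,\qquad|\nabla w_\e|\le C_1,\qquad C_1^{-1}\le\chi_\e\le C_1,\qquad T_{w_\e}\chi_\e\ge C_1^{-1}.$$
The corresponding numbers $\l$ have a positive limit as $\e\to0$.
\end{lemma}
\noindent{\bf Proof.} {\sl Step 1: an averaged operator.} By \eqref{gamma},
$$\sigma_0:=\frac{\gamma-2\kappa}m>0,\qquad\sigma_1:=\frac{\gamma(\gamma+2-2\kappa)}{m(m+2-2\kappa)}\in(0,1).$$
Let $z=\omega_n$. Choose an even function $h(z)\ge0$, nonincreasing in $|z|$ and of mean $1$ on $S$, such that $\sqrt h\in C_c^\infty(-1,1)$ and $h(0)>2/(1-\sigma_1)$. Let $\Psi$ solve
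$$\Delta\Psi=\frac m2(1-h)\quad\mbox{on }S .$$
Then $\Psi$ is an even function of $z$. The integral of $1-h$ over $\{0<z<z_0\}$ is negative for every $z_0\in(0,1)$. So the only critical points of $\Psi$ are the equator, where it is maximal, and the two poles, where it is minimal.

For $\Lambda>0$ and $q_0=\gamma(m-\gamma)-2\kappa(n-2\kappa)$, set
$$T\chi=-\Delta\chi+\Lambda\nabla\Psi\cdot\nabla\chi+\Big[\frac{m\Lambda}2(\sigma_0-\sigma_1h)+q_0\Big]\chi .$$
Choose a smooth function $\Theta$ on $\R$ such that
$$0<\Theta'<1,\qquad\Theta'(\min\Psi)<\sigma_0,\qquad\Theta'(\max\Psi)=\frac{1+\sigma_1}2 .$$
For $\chi=e^{\Lambda\Theta(\Psi)}$ we compute
$$\frac{T\chi}\chi=\big(\Lambda^2\Theta'(1-\Theta')-\Lambda\Theta''\big)|\nabla\Psi|^2+\frac{m\Lambda}2\Big[\Theta'\,(h-1)+\sigma_0-\sigma_1h\Big]+q_0,$$
where the derivatives of $\Theta$ are evaluated at $\Psi$. At the poles, the square bracket equals $\sigma_0-\Theta'>0$. On the equator, it exceeds $\frac{1-\sigma_1}2h(0)-1>0$. It is therefore bounded below by a positive constant near the critical set of $\Psi$. Away from that set, the term in $\Lambda^2$ dominates. We fix $\Lambda$ so large that $T\chi>0$ on $S$.

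\medskip\noindent
{\sl Step 2: realization of $T$.} Let
$$w_\e=\e\Big(\frac{\Lambda h(z)}{(n-2\kappa)(1-z^2)}\Big)^{1/2}\sin\frac z\e .$$
Below, $\rightharpoonup$ denotes weak$^*$ convergence in $L^\infty(S)$. As $|\nabla z|^2=1-z^2$, we have
$$\nabla w_\e\rightharpoonup0,\qquad|\nabla w_\e|^2\rightharpoonup\frac{\Lambda h}{2(n-2\kappa)} .$$
Consequently $\l\to\Lambda+2(n-2\kappa)$ and $R_{w_\e}\rightharpoonup\Lambda\Delta\Psi$. By $W^{2,q}$ estimates, $\nabla W\to\Lambda\nabla\Psi$ uniformly, so $b\rightharpoonup\Lambda\nabla\Psi$. Thus the coefficients of $T_{w_\e}$ are bounded, and $T_{w_\e}\chi\rightharpoonup T\chi$.

Let $e_\e$ solve $(1-\Delta)e_\e=T\chi-T_{w_\e}\chi$ on $S$. Again by $W^{2,q}$ estimates, $e_\e\to0$ in $C^1(S)$. Then $\chi_\e=\chi+e_\e$ satisfies $T_{w_\e}\chi_\e=T\chi+o(1)$ uniformly on $S$.\hfill$\Box$

\subsection{Proof of Theorem \ref{example}}
Take $w=w_\e$ and $\varphi=e^{-\gamma s}\chi_\e$, where $\e$ will be fixed in Step 1. Choose $t_*\in(0,a)$ with $4t_*f'(t_*)\le f(0)$. There is $C_0\ge1$, independent of $\e$, such that $C_0^{-1}\le\varphi\le C_0$ in $\{0\le u\le t_*\}$. Put
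$$A=\frac{2C_0}{t_*},\qquad\eta=\frac1{4AC_0}<t_*,$$
and define $s_1$ by $U(s_1)=\eta$. We shall modify $u$ and $c$ only in $\{s>s_1\}$.

\medskip\noindent
{\sl Step 1: stopping the flow near the boundary.} For small $\tau>0$, let $\zeta$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,s_1+\tau]$ and to $0$ on $[s_1+2\tau,\infty)$. Redefine
$$s=\log r+\zeta(\log r)w(\omega).$$
Given $\tau$, we take $\e$ so small that $|w|\le\tau/2$ and $|\zeta'w|\le1/2$. Then $s$ is unchanged in $\{s\le s_1+\tau/2\}$. Moreover, $(s,\omega)$ are coordinates on $\R^n\setminus\{0\}$, with $dx=J\,ds\,d\omega$ and $J=r^n/(1+\zeta'w)$. Set
$$P(s)=\int_SJ|\nabla s|^2d\omega,\qquad Q(s)=\int_SJ\,d\omega .$$
By the divergence theorem, $\int_SJ\,\Delta(U(s))\,d\omega=(PU')'$ for any profile $U$.

In these coordinates, each smooth function $Y(s,\omega)$ defines a divergence free field $c=c^s\p_s+c^\omega$ through
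\begin{equation}\label{stream}
Jc^s=\Delta_\omega Y,\qquad Jc^\omega=-\nabla_\omega\p_sY .
\end{equation}
In $\{s\le s_1+\tau/2\}$, the field \eqref{flow} corresponds to $Y=-m^{-1}e^{ms}(W+e^{-mw})$. Since $\int_SJc^sd\omega=0$, the profile of Lemma \ref{hom} satisfies there
\begin{equation}\label{ode}
-(PU')'=\l Qf(U).
\end{equation}

We continue $U$ to the right of $s_1$ as a solution of \eqref{ode}, as long as it remains nonnegative. Then $U'<0$. On $[s_1,s_1+1]$, the functions $P$ and $Q$ are bounded above and below independently of $\tau$ and $\e$. Hence $|U'|$ has such an upper bound too. We now fix $\tau$ so small that $U>0$ on $[s_1,s_1+3\tau]$, and then we fix $\e$.

Put $u=U(s)$. By \eqref{ode}, the function $J(\Delta u+\l f(u))/U'$ has mean zero on $S$ for each $s$. So we can solve
$$\Delta_\omega Y=\frac{J\,(\Delta u+\l f(u))}{U'},\qquad\int_SY\,d\omega=0,$$
and define $c$ by \eqref{stream}. Then $\LL u=\l f(u)$, and $c$ agrees with \eqref{flow} in $\{s\le s_1\}$. In particular $|c|\le C/r$. As $n\ge3$, the field $c$ is also divergence free across the origin.

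For $\log r>s_1+2\tau$, the function $u$ is radial, and \eqref{ode} says that $-\Delta u=\l f(u)$. Thus $c=0$ there. Since $f\ge f(0)>0$, the function $u$ vanishes at a finite radius $R_\infty>R_1:=e^{s_1+3\tau}$.

For the Dirichlet condition we take $R=R_\infty$. For the Robin condition, note that $-ru_r/u$ is continuous on $[R_1,R_\infty)$ and tends to infinity at $R_\infty$. So for every large $\beta$ there is $R\in[R_1,R_\infty)$ with $Ru_r+\beta u=0$ on $\p B_R$. A dilation takes $B_R$ to $B_1$ and gives the required boundary condition, with $\bar\l=R^2\l$. We continue to work in $B_R$. Clearly $f(u)$ is comparable to $r^{-2\kappa}$.

\medskip\noindent
{\sl Step 2: a comparison estimate.} In $\{u\le t_*\}$ we have, whatever the flow,
$$L(u+\eta)=\l\big[f(u)-(u+\eta)f'(u)\big]\ge\frac\l2f(u).$$
In $\{u\ge\eta\}$, Lemmas \ref{hom} and \ref{osc} give $L\varphi\ge C^{-1}r^{-\gamma-2}\ge C^{-1}f(u)$. Define
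$$\tilde\varphi=\left\{\begin{array}{ll}
\varphi&\mbox{if }u\ge t_*;\\
\min\{\varphi,A(u+\eta)\}&\mbox{if }\eta\le u\le t_*;\\
A(u+\eta)&\mbox{if }u\le\eta .
\end{array}\right.$$
By the choice of $A$ and $\eta$, we have $\varphi<A(u+\eta)$ on $\{u=t_*\}$ and $\varphi>A(u+\eta)$ on $\{u=\eta\}$. So $\tilde\varphi$ is continuous and positive on $\overline B_R\setminus\{0\}$, and it is locally a minimum of smooth strict supersolutions of $L$.

We claim that, for any $\theta>0$, every solution $v\in C^2(\overline B_R\setminus\{0\})$ of $(P_{\theta\l})$ satisfies
\begin{equation}\label{compare}
u-v\le C(1-\theta)^+\tilde\varphi .
\end{equation}
Let $\ell=\sup(u-v)/\tilde\varphi$, and suppose that $\ell>0$. As $u\le Cf(u)$ and $\gamma>2\kappa$, the quotient $u/\tilde\varphi$ tends to $0$ at the origin. So $\ell$ is attained at some $x_0\ne0$, where the nonnegative function $\ell\tilde\varphi-(u-v)$ vanishes.

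The point $x_0$ is not on $\p B_R$. This is clear in the Dirichlet case. In the Robin case, the boundary operator applied to $\ell\tilde\varphi-(u-v)$ is positive, which is impossible at a zero minimum.

Let $\varphi_0$ be a smooth piece of $\tilde\varphi$ which agrees with it at $x_0$. Then $\ell\varphi_0-(u-v)$ has a local minimum equal to zero at $x_0$. By convexity, and because $v(x_0)<u(x_0)$, we have at this point
$$C^{-1}\ell f(u)\le\ell L\varphi_0\le L(u-v)\le(1-\theta)\l f(v)\le(1-\theta)^+\l f(u).$$
This proves \eqref{compare}. For $\theta\ge1$ it gives $v\ge u$, so $(P_{\theta\l})$ has no regular solution.

\medskip\noindent
{\sl Step 3: smooth flows.} Let $\zeta_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define $c_k$ by \eqref{stream}, with $\zeta_0(s+k)Y$ in place of $Y$. Then $c_k$ is smooth and divergence free, $|c_k|\le C/r$, and $c_k=c$ outside $E_k=\{s<-k\}$. Write $\LL_k=-\Delta+c_k\cdot\nabla$.

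Fix $\theta\in(0,1)$. Following \cite{bcmr}, define $\Phi$ by
$$F(\Phi(t))=\theta F(t)+(1-\theta)F(0).$$
Then $\Phi(0)=0$, $\Phi(t)\le t$ and $M_\theta:=\sup\Phi<a$. Moreover,
$$\Phi'=\frac{\theta f(\Phi)}f,\qquad\Phi''=\frac{\theta f(\Phi)}{f^2}\big(\theta f'(\Phi)-f'\big)\le0 .$$
Hence $\LL\Phi(u)\ge\theta\l f(\Phi(u))$. By concavity $\Phi(t)\ge t\Phi'(t)$, so $\Phi(u)$ is also a supersolution of the boundary condition.

The function $y_k=\min\{\Phi(u),\Phi(U(-k))\}$ is Lipschitz and constant on $E_k$. It satisfies, in the weak sense,
$$\LL_ky_k\ge\theta\l f(y_k)\,{\bf1}_{B_R\setminus E_k}.$$
Let $z_k$ solve $\LL_kz_k=\l f(M_\theta){\bf1}_{E_k}$ with the given boundary condition. By Lemma \ref{lq}, $z_k\to0$ uniformly. So for large $k$ we have $\sup(y_k+z_k)<a$ and
$$\LL_k(y_k+z_k)\ge\theta\l f(y_k)\ge\theta^2\l f(y_k+z_k).$$
Thus the problem $(P_{\theta^2\l})$ for the flow $c_k$ has a minimal regular solution $v_k\le y_k+z_k$, and $v_k\le u_k^*$.

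By elliptic estimates, every subsequence of $(v_k)$ has a further subsequence which converges in $C^2_{\rm loc}(\overline B_R\setminus\{0\})$. The limit $v$ solves $(P_{\theta^2\l})$ for the flow $c$, and $v\le\Phi(u)$. So $v$ is regular, and \eqref{compare} gives
$$u-C(1-\theta^2)\tilde\varphi\le v\le u .$$
Together with Step 2, this proves (i). It also shows that
$$\liminf_{k\to\infty}u_k^*\ge u-C(1-\theta^2)\tilde\varphi,$$
and (ii) follows by letting $\theta\to1$.\hfill$\Box$

\end{document}
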